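# A Treewidth Dichotomy for All Minor-Closed Generalizations of Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed finite family of graphs $\mathcal F$, the $\mathcal F$-Deletion problem asks for a smallest set of vertices whose removal leaves no minor from $\mathcal F$. The case $\mathcal F=\{K_3\}$ is Feedback Vertex Set, which is solvable in time $2^{O(\mathrm{tw})}n^{O(1)}$. We determine which families share this property.

The answer depends on one operation, which we call a *twist*. If the $\mathcal F$-minor-free graphs are closed under twists, we give a deterministic $2^{O(\mathrm{tw})}n^{O(1)}$ algorithm, even with vertex weights. Otherwise, we show that a $2^{o(\mathrm{tw}\log \mathrm{tw})}n^{O(1)}$ algorithm would refute the ETH. This classifies the weighted problem for every family, and the unweighted problem for every family of connected graphs. Such a classification was previously known for a single connected graph. We also obtain the dichotomy for hitting one connected topological minor.

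## 1 Introduction

We consider the problem of deleting few vertices from a graph so that the rest belongs to a given minor-closed class. Fix a finite non-empty family $\mathcal F$ of non-empty graphs, and let $\mathcal C$ be the class of graphs with no minor in $\mathcal F$. Every proper minor-closed class arises in this way [20]. In **$\mathcal F$-Deletion** we are given a graph $G$ and seek a smallest set $S$ with $G-S\in\mathcal C$. In the weighted version we minimize the total weight of $S$. Vertex Cover, Feedback Vertex Set (FVS) and Vertex Planarization are special cases.

The textbook dynamic program for FVS takes time $\mathrm{tw}^{O(\mathrm{tw})}n^{O(1)}$, where $\mathrm{tw}$ is the treewidth of the input. Cut&Count [11] and the rank-based approach [7] improve this to $2^{O(\mathrm{tw})}n^{O(1)}$. Small changes to the problem can destroy the improvement. Under the ETH it is impossible for Subset FVS [6], for Directed FVS [8] and, as Lampis, Melissinos and Vasilakis [15] proved, for Max Min FVS. The question behind these results, stressed in [15], is which connectivity problems admit single-exponential algorithms. We answer it for deletion to minor-closed classes.

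**Previous work.** Baste, Sau and Thilikos studied $\mathcal F$-Deletion in a series of papers, with the goal of finding the optimal dependence on treewidth for every $\mathcal F$. They proved that time $2^{O(\mathrm{tw}\log\mathrm{tw})}n^{O(1)}$ always suffices [5]. They gave single-exponential algorithms for several small graphs [3], and superexponential lower bounds for many families, for both minors and topological minors [4]. For Vertex Planarization such a lower bound is due to Marcin Pilipczuk [17].

This work led to a dichotomy for $\mathcal F=\{H\}$ with $H$ connected [2]. Under the ETH, the problem is single-exponential exactly when $H$ is a contraction of the *chair* (a claw with one edge subdivided) or of the *banner* (a 4-cycle with a pendant edge). General families were left open. Their complexity cannot be read off from that of their members. For example, the chair alone and the banner alone give single-exponential problems, $P_5$ alone does not, and by our results neither does the family of all three.

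**Our contribution.** Let $v$ be a vertex of a graph $G$, and split its neighborhood into two sets $A,B$ with no edge between them. Take two copies of $G$ and let the two copies of $v$ exchange their neighbors in $B$. We call the result a *twist* of $G$. For example, $C_8$ is a twist of $C_4$. If all graphs in $\mathcal F$ are connected, our theorem says that, under the ETH,

> $\mathcal F$-Deletion is single-exponential in the treewidth if and only if every twist of a graph in $\mathcal C$ is again in $\mathcal C$.

For arbitrary families, the two copies must be allowed to share a common part.

**Definition 1.** Let $Z\subseteq V(G)$, which we call the *core*. Write $G_Z^k$ for the graph obtained from $k$ copies of $G$ by identifying the copies of each vertex of $Z$. The pair $(G,Z)$ is *repeatable* if $G^k_Z\in\mathcal C$ for all $k$.

A *site* is a triple $(v,A,B)$, where $v\notin Z$ and $A,B$ partition $N(v)\setminus Z$ with no edge between them. The *twist* at this site is obtained from $G_Z^2$ by letting the two copies of $v$ exchange their neighbors in the copies of $B$.

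The class $\mathcal C$ is *twist-closed* if it contains every twist of every repeatable pair.

**Theorem 2.** *Let $\mathcal F$ and $\mathcal C$ be as above.*

1. *If $\mathcal C$ is twist-closed, then weighted $\mathcal F$-Deletion can be solved deterministically in time $2^{O(\mathrm{tw})}n^{O(1)}$.*
2. *Otherwise it cannot be solved in time $2^{o(\mathrm{pw}\log \mathrm{pw})}n^{O(1)}$, where $\mathrm{pw}$ is the pathwidth, unless the ETH fails. This holds already for unit weights and a constant number of undeletable vertices. If all graphs in $\mathcal F$ are connected, it holds for the unweighted problem.*

In particular, no minor-closed class has an intermediate complexity such as $2^{\Theta(\mathrm{tw}\log\log\mathrm{tw})}$ for the weighted problem. For connected families, the lower bound matches the algorithm of [5]. One algorithm and one reduction cover all cases, and the criterion is decidable from $\mathcal F$.

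The reduction applies beyond minor-closed classes. We use it to settle the corresponding question for a single topological minor.

**Theorem 3.** *Let $H$ be a connected graph with at least one edge. A smallest vertex set meeting all subdivisions of $H$ can be found in time $2^{O(\mathrm{tw})}n^{O(1)}$ if $H$ is a star, a star with one edge subdivided once, $K_3$, $C_4$, the paw (a triangle with a pendant edge), or the banner. For every other $H$, time $2^{o(\mathrm{tw}\log \mathrm{tw})}n^{O(1)}$ is impossible unless the ETH fails.*

**Other relevant work.** Bonnet, Brettell, Kwon and Marx [9] studied deletion to graphs whose blocks or components have bounded size. They found that chordality separates the easy cases from the hard ones, and our treatment of chordal components is in the same spirit. Passing a permutation through a sequence of small separators, starting from a problem of Lokshtanov, Marx and Saurabh [16], is also the plan of the reductions in [4, 9]. The new elements here are the criterion, the proof that it suffices for an algorithm, and gadgets that work for every class.

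Michał Pilipczuk [18] gave a single-exponential meta-theorem for local conditions combined with connectivity. Our Lemma 12 is a deterministic variant, proved with the methods of [7, 12]. Finally, a twist with empty core is a double cover, and the idea that local checks cannot distinguish a graph from its covers goes back to Angluin [1].

## 2 Preliminaries

Graphs are finite and simple. We write $G+H$ for disjoint union and $kG$ for $k$ disjoint copies of $G$. Two vertex sets are *anticomplete* if no edge joins them. A *hole* is an induced cycle of length at least four. A vertex is *simplicial* if its neighbors form a clique. A graph is *chordal* if it has no hole, or equivalently if it can be emptied by repeatedly deleting simplicial vertices.

We fix an integer $h$ with $K_h\notin\mathcal C$. Then also $K_{h,h}\notin\mathcal C$. All constants may depend on $\mathcal F$.

A *boundaried graph* is a graph in which some vertices carry distinct names from a fixed finite set. The graph $L\oplus R$ is obtained from $L+R$ by identifying vertices with equal names. Two boundaried graphs $L,L'$ have the same *type* if they use the same names and, for every $R$, we have $L\oplus R\in\mathcal C$ exactly when $L'\oplus R\in\mathcal C$. Gluing, renaming and forgetting a name are well defined on types. In particular, the types form a commutative monoid under $\oplus$.

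We use three known results.

* **Finitely many types** [10]. Since $\mathcal C$ is definable in monadic second-order logic (MSO), each finite set of names admits only finitely many types.
* **The Erdős–Pósa property** [19]. For every planar graph $J$ and integer $k$ there is a $c$ with the following property. Every graph with no $kJ$ minor can be made $J$-minor-free by deleting at most $c$ vertices.
* **$k\times k$ Permutation Independent Set** [16]. The input is a graph on $[k]\times[k]$, and the question is whether $\{(i,\sigma(i)):i\in[k]\}$ is independent for some permutation $\sigma$. Under the ETH this cannot be decided in time $2^{o(k\log k)}$.

**Lemma 4.** *Let $T$ be the twist of $(G,Z)$ at $(v,A,B)$.*

1. *If $G-Z-v$ has no path from $A$ to $B$, then $T\cong G_Z^2$. If it has one, then $v$ lies on a cycle of $G-Z$ of length at least four.*
2. *Suppose that $Z=\varnothing$, that $G$ arises from a graph $G'$ by identifying two vertices at distance at least four into $v$, and that $A,B$ are their neighborhoods. Then $G'$ is a subgraph of $T$.*
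3. *If $\mathcal C$ is twist-closed and $(G,Z)$ is repeatable, then $(T,Z)$ is repeatable.*

*Proof.* (1) If there is no such path, swap the two copies of every component of $G-Z-v$ that meets $B$. This is an isomorphism. Otherwise the path has at least two edges, because $A$ and $B$ are anticomplete.

(2) The distance condition makes $(v,A,B)$ a site. One copy of $G-v$ together with both copies of $v$ forms $G'$.

(3) Let $G(a,b)$ consist of $G[Z]$, $a$ copies of $T$ and $b$ copies of $G$, glued along $Z$. We show by induction on $a$ that $G(a,b)\in\mathcal C$ for all $b$. The case $a=0$ is the hypothesis. If the claim holds for $a$, then $G(a,b+1)$ with core $V(G(a,b))$ is repeatable. Its twist is $G(a+1,b)$. ∎

## 3 Treewidth Algorithm

In this section we prove the first part of Theorem 2.

**Theorem 5.** *If $\mathcal C$ is twist-closed, then a maximum-weight induced subgraph that belongs to $\mathcal C$ can be found in time $2^{O(\mathrm{tw})}n^{O(1)}$.*

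We first show that, apart from a few vertices, every solution consists of chordal components and components built around a single hole. The type of a chordal component can be computed along a tree, and acyclicity is a constraint that we can afford. Local checks cannot tell how often a pattern repeats around a hole. Closure under twists guarantees that this number does not matter.

### 3.1 Structure of Solutions

A *flower* with $p$ petals consists of $p$ four-cycles that share one vertex and are otherwise disjoint. The *domino* consists of two four-cycles sharing an edge. We call $K_{2,3}$, the domino and the flower with two petals the *thick* graphs. A graph is *thin* if it has no thick minor.

If a connected graph has two cycles of length at least four that share at most one vertex, then it has the two-petal flower as a minor.

**Lemma 6.** *Let $\mathcal D$ be a minor-closed class that is closed under twists with empty core and does not contain $K_h$. Then every graph in $\mathcal D$ is thin.*

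*Proof.* Suppose that $\mathcal D$ contains a thick graph $J$. This graph is triangle-free and has a vertex $v$ of degree two such that $J-v$ is connected and contains a four-cycle. Twisting at $v$, with one neighbor in each of $A$ and $B$, gives a connected graph with two disjoint four-cycles. Hence $\mathcal D$ contains the two-petal flower.

Now twist a flower with $p\ge2$ petals in the same way, at the vertex opposite the center in one petal. We get two centers, each with $p-1$ petals, joined by two paths of length four. Contracting one of these paths gives a flower with $2p-1>p$ petals. Thus $\mathcal D$ contains all flowers.

Replace every edge of $K_h$ by a path of length four, and identify the $h$ original vertices one at a time. Each step identifies two vertices at distance four, and the final graph is a flower. Applying Lemma 4(2) to the steps in reverse order shows that $\mathcal D$ contains the subdivided $K_h$, a contradiction. ∎

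A *ring* is a connected graph that can be reduced to a hole by repeatedly deleting simplicial vertices.

**Lemma 7.** *Every connected thin graph is chordal or a ring.*

*Proof.* Delete simplicial vertices for as long as possible while more than one vertex remains. This preserves connectivity. If one vertex remains, the graph was chordal. Otherwise we reach a connected thin graph $D$ with no simplicial vertex.

A block with at least four vertices has a cycle of length at least four, so $D$ has at most one such block. A leaf block with at most three vertices would contain a simplicial vertex. Hence $D$ is 2-connected.

A 2-connected graph without a $K_{2,3}$ minor is $K_4$ or outerplanar, so $D$ is outerplanar. Suppose that its outer cycle has a chord. The chord splits it into two cycles, one of which is a triangle because there is no domino minor. The third vertex of this triangle has degree two and is simplicial, a contradiction. Thus $D$ is a hole. ∎

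**Lemma 8.** *If $\mathcal C$ is twist-closed, there is a constant $c$ such that every $H\in\mathcal C$ has a set $Z$ of at most $c$ vertices with the following properties:*

1. *every component of $H-Z$ is chordal or a ring;*
2. *$(H,Y)$ is repeatable, where $Y$ is the union of $Z$ and the chordal components of $H-Z$.*

*Proof.* By Lemma 4(3), we may apply Lemma 6 to the class of graphs $J$ for which $(J,\varnothing)$ is repeatable. Hence there is a $k$ such that $kJ\notin\mathcal C$ for each thick graph $J$. The thick graphs are planar. By the Erdős–Pósa property, $H-Z_0$ is thin for some set $Z_0$ of bounded size. By Lemma 7 its components are chordal or rings.

Give each ring $R$ the type of $H[V(R)\cup Z_0]$ with boundary $Z_0$. Let $N$ be the size of the type monoid for this boundary. Call a ring *frequent* if at least $N$ rings have its type. Fewer than $N^2$ rings are not frequent. Obtain $Z$ from $Z_0$ by adding one vertex from the hole of each of them. What remains of such a ring is chordal, since simplicial deletions reduce it to a path. This proves (1), and the rings of $H-Z$ are exactly the frequent ones.

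Every element $\alpha$ of a monoid of size $N$ satisfies $\alpha^N=\alpha^{N+p}$ for some $p\geq1$. So if $\alpha$ is the type of a frequent ring, adding any multiple of $p$ further rings of type $\alpha$ does not change the type of $H$. Since $\mathcal C$ is closed under subgraphs, any number of copies of the frequent rings can be added without leaving $\mathcal C$. This proves (2). ∎

### 3.2 Certificates

A *scheme* of a graph $D$ consists of a proper coloring with colors in $[2h^2]$, an orientation of the edges, and a partition of the vertices into *roots*, *rim vertices* and *inner vertices*. Writing $K(u)$ for the set of out-neighbors of $u$, we require the following.

* **(S1)** Each out-neighbor of $u$ is the only neighbor of $u$ with its color.
* **(S2)** A root has no out-neighbor. A rim vertex has exactly one out-neighbor, which is a rim vertex, and exactly one of its in-neighbors is a rim vertex.
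* **(S3)** Each inner vertex $u$ has a designated *parent* $p\in K(u)$, and $K(u)\subseteq K(p)\cup\{p\}$.
* **(S4)** The edges between inner vertices and their parents form a forest.

The rim vertices form disjoint directed cycles of length at least three. Every inner vertex descends from a unique root or rim vertex. We count a vertex among its own descendants.

Suppose that we have a scheme of $H-Z$. The *piece* $H_u$ has as vertices $Z$, $K(u)$ and the descendants of $u$. Its edges are those from each descendant $y$ to $K(y)$ and to $N(y)\cap Z$. By (S3) and induction, all these edges end inside the piece. Its boundary is $Z\cup\{u\}\cup K(u)$. The vertices of $Z$ have fixed names. The other boundary vertices are named by their colors, which are distinct.

Let $S_u$ be the graph on this boundary whose edges join $u$ to $K(u)$ and to $N(u)\cap Z$. Let $H_y^-$ be $H_y$ with the name of $y$ forgotten. Then

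$$H_u=S_u\oplus\bigoplus_{y\text{ child of }u}H_y^-.\tag{1}$$

A *bead* is a boundaried graph whose boundary consists of $Z$ and two further vertices, named *tail* and *head*. The piece of a rim vertex $u$ is a bead with tail $u$. For a set $\Gamma$ of bead types, a *$\Gamma$-necklace* is obtained from at least three beads with types in $\Gamma$. We glue them along $Z$ and identify the head of each with the tail of the next, cyclically. The boundary of a necklace is $Z$.

Thus $H$ is obtained by gluing one necklace per rim cycle to its *base*

$$H[Z]\oplus\bigoplus_{u\text{ root}}H_u^-.$$

Let $\tau$ be a type with boundary $Z$, and let $\mathcal A$ be a family of sets of bead types. The pair $(\tau,\mathcal A)$ is *safe* if gluing a graph of type $\tau$ to any number of necklaces, each a $\Gamma$-necklace for some $\Gamma\in\mathcal A$, always gives a graph in $\mathcal C$. A scheme *conforms* to $(\tau,\mathcal A)$ if its base has type $\tau$ and, for each rim cycle, one member of $\mathcal A$ contains the types of all its beads.

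**Lemma 9.** *If $H\in\mathcal C$ and every component of $H-Z$ is chordal or a ring, then $H-Z$ has a scheme with one root in each chordal component and with the hole of each ring as a rim cycle.*

*Proof.* Reduce each component to a single vertex or a hole by simplicial deletions. Make each surviving single vertex a root, and orient each hole cyclically. The deleted vertices are the inner vertices. For a deleted vertex $u$, let $K(u)$ be its neighborhood at the time of deletion. This is a non-empty clique.

If some vertex of $K(u)$ is deleted later, let the parent of $u$ be the first such vertex. Otherwise $K(u)$ is a single vertex, which we take as the parent, or an arc of the hole, whose tail we take. This gives (S2)–(S4).

Since $K_h\notin\mathcal C$, all out-degrees are below $h$. Join two vertices if one can be reached from the other by a directed path of length one or two. The resulting graph has an orientation with out-degrees below $h^2$, so it has a proper coloring with $2h^2$ colors. If $y\in K(u)$, every other neighbor of $u$ either lies in the clique $K(u)$ or reaches $y$ through $u$. Hence this coloring satisfies (S1). ∎

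**Lemma 10.** *Suppose that $\mathcal C$ is twist-closed. Let $H,Z,Y$ be as in Lemma 8, and take the scheme of Lemma 9. Let $\tau$ be the type of its base, and let $\mathcal A$ contain, for each ring, the set of its bead types. Then $(\tau,\mathcal A)$ is safe.*

*Proof.* The base is $H[Y]$. Consider a ring with beads $b_1,\ldots,b_\ell$, and let $v$ be the tail of $b_1$. Split $N(v)\setminus Z$ into the neighbors in $b_1$ and those in $b_\ell$. Vertices of the first set lie only in $b_1$ or $b_2$, and vertices of the second lie only in $b_{\ell-1}$ or $b_\ell$. Every edge of the ring lies in a bead and $\ell\geq4$, so the two sets are anticomplete.

The twist of $(H,Y)$ at this site replaces the ring by its *double*, whose bead sequence is $b_1,\ldots,b_\ell,b_1,\ldots,b_\ell$. It also duplicates the other rings. By Lemma 4(3) the result is repeatable with core $Y$. We can repeat this operation and discard surplus components. Hence, for every $j$,

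> $(*)$ the graph $H[Y]$, together with any number of copies of the $2^j$-fold repetition of each ring, belongs to $\mathcal C$.

Now let $H'$ be a graph as in the definition of safety. Replacing a part by another of the same type does not affect membership in $\mathcal C$. We may therefore assume that the part of type $\tau$ is $H[Y]$, and that each necklace consists of copies of beads from a single ring of $H-Z$.

Take such a necklace with $s$ beads, and choose $j$ with $2^j\geq s$. In the $2^j$-fold repetition of the corresponding ring, select the $i$-th bead of the necklace from the $i$-th round. In each unselected bead, delete the non-boundary vertices and contract the edge from tail to head. This produces a supergraph of the necklace and leaves $H[Y]$ intact. So $H'$ is a minor of a graph in $(*)$. ∎

**Corollary 11.** *If $\mathcal C$ is twist-closed, then $H\in\mathcal C$ if and only if, for some set $Z$ of at most $c$ vertices, $H-Z$ has a scheme that conforms to a safe pair.*

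*Proof.* The forward direction follows from Lemmas 8–10. The converse is the definition of safety. ∎

### 3.3 Dynamic Programming

Fix a finite set $\Lambda$ of labels and a finite commutative monoid $M$. A *local system* on a graph $G$ specifies the following.

* Each vertex has a weight and a set of accepted elements of $M$, both depending on its label.
* Each edge and each triangle sends a *message* in $M$ to each of its vertices, depending on the labels of its vertices.
* Each edge is *active* or not, depending on the labels of its ends.
* There is a map $m_0:\Lambda\to M$ and a set $P_0\subseteq M$.

A labeling $\lambda$ is *feasible* if every vertex accepts the product of its messages, $\prod_x m_0(\lambda(x))\in P_0$, and the active edges form a forest.

**Lemma 12.** *A maximum-weight feasible labeling can be found deterministically in time $2^{O(\mathrm{tw})}n^{O(1)}$.*

*Proof.* Compute a nice tree decomposition of width $O(\mathrm{tw})$ within this time [13]. Every clique lies in a bag, so we can assign each edge and triangle to one node whose bag contains it.

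Consider a node with bag $X$. A partial solution is a labeling of the vertices in its subtree such that all forgotten vertices accept and the active edges assigned to the subtree form a forest. Its *state* records the labels on $X$, the products of the messages received so far on $X$, and the product of $m_0$ over the forgotten vertices. There are $2^{O(\mathrm{tw})}$ states. Apart from acyclicity, the state determines which completions are feasible.

For a forest $F$ whose vertex set contains $X$, choose a forest $F^*$ on $X$ that connects the same pairs of vertices of $X$. Put

$$\omega(F)=\bigwedge_{xy\in E(F^*)}(e_x+e_y)$$

in the exterior algebra of $\mathbb F_2^X$, which has dimension $2^{|X|}$. Let $F,F'$ be edge-disjoint forests that share only the vertices of $X$. Their union is acyclic exactly when the edge vectors of $F^*$ and $F'^*$ are jointly independent, that is, when $\omega(F)\wedge\omega(F')\neq0$.

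For each state, scan the partial solutions by decreasing weight, and keep one only if its vector is outside the span of those already kept. If a discarded solution has a feasible completion, then by linearity so does a kept solution of at least the same weight. We keep at most $2^{|X|}$ solutions per state. Each table is obtained by trying all extensions or pairs from the tables of the children and then performing this reduction. ∎

*Proof of Theorem 5.* There are finitely many safe pairs with boundary size at most $c$. These pairs and the operations on types are built into the algorithm. For every $Z\subseteq V(G)$ with $|Z|\le c$ and every safe pair $(\tau,\mathcal A)$ for $Z$, we solve a local system on $G-Z$.

The label of a vertex $u$ either says that $u$ is deleted, in which case it has weight zero, or specifies:

* its color, and the set $O(u)$ of colors of its out-neighbors;
* its role in the scheme, and the color of its parent if it has one;
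* a claimed type for $H_u$;
* a member of $\mathcal A$, if $u$ is a rim vertex.

We require adjacent kept vertices to have different colors, and exactly one of them to list the color of the other. Each kept vertex $u$ must have exactly one kept neighbor of each color in $O(u)$. This defines an orientation satisfying (S1). Condition (S2) is checked by counting neighbors.

For (S3), let $i\in O(u)$ be the color of the parent of $u$. For each $j\in O(u)\setminus\{i\}$ we require a triangle $u,p,y$ of kept vertices in which $p$ has color $i$, $y$ has color $j$, and $j\in O(p)$. All these counts can be capped at two. We enforce (S4) by making the parent edges active.

Equation (1) is checked in the type monoid, with each child sending its claimed type, after forgetting its own name, to its parent. By (S4) and induction from the leaves, all claimed types are then correct. Consecutive rim vertices must choose the same member of $\mathcal A$, and it must contain their bead types. The global condition checks that the base has type $\tau$.

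Feasible labelings thus describe exactly the induced subgraphs containing $Z$ that have a scheme conforming to $(\tau,\mathcal A)$. By Corollary 11, the best of the $n^{O(1)}$ solutions given by Lemma 12, counted together with the weight of $Z$, is optimal. ∎

## 4 ETH Lower Bound

We now prove the second part of Theorem 2, in a form that also applies to topological minors.

A *quartering* of $(J,Z)$ is a partition $(V_0,V_1,V_2,V_3)$ of $V(J)\setminus Z$ in which $V_0$ is anticomplete to $V_2$ and $V_1$ is anticomplete to $V_3$. Its *$\ell$-fold unwinding* $T_\ell$ is obtained from $J^\ell_Z$ by redirecting the edges between $V_3$ and $V_0$. They now go from $V_3$ in each copy to $V_0$ in the next copy, cyclically. In particular, $T_1=J$.

**Theorem 13.** *Let $\mathcal D$ be a class closed under subgraphs, with $K_{h,h}\notin\mathcal D$. Suppose that a pair $(J,Z)$, a quartering of it, and an integer $r\geq1$ satisfy:*

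* ***(L1)*** *$J_Z^k+kK_r\in\mathcal D$ for every $k$;*
* ***(L2)*** *$J[Z]+K_{r+1}\notin\mathcal D$;*
* ***(L3)*** *$T_\ell\notin\mathcal D$ for every $\ell\geq2$.*

*Then, unless the ETH fails, no algorithm finds in time $2^{o(\mathrm{pw}\log \mathrm{pw})}n^{O(1)}$ a largest induced subgraph that belongs to $\mathcal D$ and contains a prescribed set of $|Z|$ vertices.*

The idea is to use a separator with $k$ copies of $V_1$ and $k$ copies of $V_3$. One side matches them using copies of $V_0$, and the other side matches them using copies of $V_2$. Equal matchings produce $k$ copies of $J$, while different matchings produce a forbidden unwinding. A separator of size $O(k)$ therefore transmits a permutation of $[k]$.

### 4.1 Preliminary Tools

We first check that Theorem 13 applies whenever $\mathcal C$ is not twist-closed.

**Lemma 14.** *If all graphs in $\mathcal F$ are connected, then $\mathcal C$ is twist-closed if and only if it is closed under twists with empty core.*

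*Proof.* The class is closed under disjoint unions, so $(G,\varnothing)$ is repeatable for every $G\in\mathcal C$. This gives the forward direction.

For the converse, all graphs in $\mathcal C$ are thin by Lemma 6. Let $(v,A,B)$ be a site of a repeatable pair $(G,Z)$, and let $D$ be the component of $G-Z$ containing $v$. By Lemma 4(1) we may assume that $D$ has a cycle of length at least four. If $D$ had a neighbor in $Z$, then $G_Z^2$ would have two disjoint such cycles in one component and would not be thin. So $D$ is a component of $G$. The twist is then the disjoint union of a twist of $(D,\varnothing)$ and a subgraph of $G^2_Z$, and it belongs to $\mathcal C$. ∎

**Lemma 15.** *If $\mathcal C$ is not twist-closed, then $\mathcal D=\mathcal C$ satisfies the hypotheses of Theorem 13. If all graphs in $\mathcal F$ are connected, one can take $Z=\varnothing$.*

*Proof.* Let $(J,Z)$ be repeatable, with a site $(v,A,B)$ whose twist is not in $\mathcal C$. Take $V_0=\{v\}$, $V_1=A$ and $V_3=B$, and let $V_2$ contain the remaining vertices outside $Z$. Then $T_2$ is the twist.

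By Lemma 4(1), $J-Z-v$ has a path from $A$ to $B$. The graph $T_\ell$ is a cyclic arrangement of $\ell$ copies of $J-v$, glued along $Z$, with a copy of $v$ between consecutive ones. In all but two copies, contract this path together with the two adjacent copies of $v$. This shows that $T_2$ is a minor of $T_\ell$, which proves (L3).

For a connected family, choose $Z=\varnothing$ by Lemma 14 and let $K_r$ be the largest clique in $\mathcal C$. Then (L1) and (L2) hold.

In general, let $r$ be the largest integer for which (L1) holds. We have $r\geq1$, since spare copies of $v$ supply isolated vertices, and $r<h$. By the maximality of $r$, there is a largest $s\geq0$ such that

$$Q_k:=J_Z^k+kK_r+sK_{r+1}\in\mathcal C\quad\text{for every }k.$$

Choose $k_0$ with $Q_{k_0}+K_{r+1}\notin\mathcal C$. Glue one more copy of $J$ to $Q_{k_0}$ along $Z$, and take $V(Q_{k_0})$ as the new core. The new pair satisfies (L1) and (L2). Its unwindings contain the old ones, so it also satisfies (L3). ∎

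### 4.2 Construction

Take an instance of $k\times k$ Permutation Independent Set with $k\ge2$, and number its edges $1,\ldots,m$, where we may assume $m\geq1$.

**Cells and states.** For every $e\in[m]$ we create a *layer* of cells $(e,i,j)$ with $i,j\in[k]$. The possible *states* of a cell are $(0,0)$ and the four pairs in $\{-,+\}^2$.

We want the first coordinates along each row, and the second coordinates along each column, to read $-\cdots-0+\cdots+$. To enforce this, we exclude states with $+$ in the relevant coordinate from the first cell of each row and column, and states with $-$ from the last cell. Two states of consecutive cells *conflict* unless their relevant coordinates are $(-,-)$, $(-,0)$, $(0,+)$ or $(+,+)$.

Distinct states of the same cell also conflict. Finally, if edge $e$ joins $(i,j)$ and $(i',j')$, then the states $(0,0)$ of the cells $(e,i,j)$ and $(e,i',j')$ conflict.

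In a conflict-free choice of one state per cell of layer $e$, the cells in state $(0,0)$ form a permutation $\sigma_e$ that does not select both ends of edge $e$. Conversely, every such permutation arises by giving $(e,i,j)$ the state

$$\bigl(\operatorname{sign}(j-\sigma_e(i)),\ \operatorname{sign}(i-\sigma_e^{-1}(j))\bigr).$$

**The graph.** Let $b=|V_0|+|V_2|$ and $\beta=5hr+b$. We build $G$ from one copy of $J[Z]$, whose vertices form the prescribed set. Every copy of a set $V_a$ introduced below has the same internal edges and the same neighbors in $Z$ as in $J$.

1. For $e=0,\ldots,m$, add *interface* $e$. It consists of copies $V_1^{e,i}$ and $V_3^{e,i}$ of $V_1$ and $V_3$, for $i\in[k]$.
2. For every state $s$ of every cell $x$, add a set $W_{x,s}$ of $\beta$ vertices. It consists of $5h$ disjoint copies of $K_r$, called *blockers*, and $b$ further vertices.
3. If $s\neq(0,0)$, the further vertices receive no edges in this step. If $s=(0,0)$ and $x=(e,i,j)$, they form a copy of $V_0$ and a copy of $V_2$. Attach the first to $V_1^{e,i}\cup V_3^{e,j}$ and the second to $V_1^{e-1,i}\cup V_3^{e-1,j}$, with edges as in $J$.
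4. Whenever two states conflict, add all edges between their sets.

The target size is

$$t=|Z|+(m+1)k\,(|V_1|+|V_3|)+mk^2\beta .$$

### 4.3 Correctness

Write $W_x=\bigcup_s W_{x,s}$. Call $U\subseteq V(G)$ a *solution* if $Z\subseteq U$ and $G[U]\in\mathcal D$.

**Lemma 16.** *For every solution $U$ and cell $x$ we have $|U\cap W_x|\le\beta$. If equality holds, then $U\cap W_x=W_{x,s}$ for some state $s$.*

*Proof.* Suppose that $|U\cap W_x|\geq\beta\geq5h$. Some state $s$ then has $|U\cap W_{x,s}|\geq h$. Since $K_{h,h}\notin\mathcal D$, fewer than $h$ vertices of $W_x\setminus W_{x,s}$ lie in $U$.

If at least one does, then by (L2) each of the $5h$ blockers of $W_{x,s}$ has a vertex outside $U$. This gives $|U\cap W_x|<\beta-5h+h$, a contradiction. Hence $U\cap W_x\subseteq W_{x,s}$, and both claims follow. ∎

**Lemma 17.** *There is a solution of size at least $t$ if and only if the given instance is a Yes instance.*

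*Proof.* Let $\sigma$ select an independent set. In every layer choose the states that encode $\sigma$. Let $U$ consist of their sets, all interfaces, and $Z$. Then $|U|=t$. No chosen states conflict, so $G[U]$ contains no edge from step 4. It consists of copies of $J$ and of subgraphs of $J$, glued along $Z$, together with disjoint blockers and isolated vertices. By (L1), $U$ is a solution.

Conversely, let $U$ be a solution with $|U|\geq t$. By Lemma 16, it consists of $Z$, all interfaces, and exactly one set $W_{x,s}$ per cell. No two chosen states conflict, because $K_{h,h}\notin\mathcal D$. So each layer $e$ encodes a permutation $\sigma_e$ that does not select both ends of edge $e$.

Fix $1\le e<m$. In $G[U]$, the set $V_1^{e,i}$ is linked to $V_3^{e,\sigma_e(i)}$ by a copy of $V_0$, and to $V_3^{e,\sigma_{e+1}(i)}$ by a copy of $V_2$. A cycle of length $\ell$ in the permutation $\sigma_e^{-1}\sigma_{e+1}$ therefore gives, together with $Z$, a copy of $T_\ell$. By (L3) all these cycles have length one. Thus all layers encode the same permutation, and it selects an independent set. ∎

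**Lemma 18.** *The graph $G$ has $k^{O(1)}$ vertices and pathwidth $O(k)$.*

*Proof.* The size bound follows from $m\le k^4$. For $e\in[m]$ and $i\in[k-1]$, form a bag containing:

* $Z$ and the interfaces $e-1$ and $e$;
* the sets $W_x$ of all cells in rows $i$ and $i+1$ of layer $e$;
* the sets $W_x$ of the two cells of layer $e$ that represent the ends of edge $e$.

Each bag has $O(k)$ vertices. In the lexicographic order of $(e,i)$, the bags form a path decomposition. ∎

*Proof of Theorem 13.* By Lemmas 17 and 18, such an algorithm would decide $k\times k$ Permutation Independent Set in time $2^{o(k\log k)}$. ∎

*Proof of Theorem 2.* The first part is Theorem 5. The second follows from Theorem 13 and Lemma 15. In the weighted problem, the prescribed vertices are made undeletable by giving them weight $n+1$. ∎

## 5 Applying the Criterion

For connected families the classification has an explicit form. Recall that the double of a ring is obtained by running through its beads twice.

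**Corollary 19.** *Assume the ETH, and let all graphs in $\mathcal F$ be connected. Then $\mathcal F$-Deletion is solvable in time $2^{O(\mathrm{tw})}n^{O(1)}$ if and only if*

1. *$\mathcal C$ contains none of $K_{2,3}$, the domino and the two-petal flower, and*
2. *$\mathcal C$ contains the double of each of its rings.*

*Proof.* A twist-closed class satisfies (1) by Lemma 6, and (2) because doubles are twists. So if either condition fails, the lower bound applies.

Conversely, by (1), Lemma 7 and closure under disjoint unions, the conclusion of Lemma 8 holds with $Z=\varnothing$. Statement $(*)$ in the proof of Lemma 10 follows from (2). The algorithm uses twist-closure nowhere else. ∎

For example, deletion to pseudoforests is single-exponential, because the double of a unicyclic ring is unicyclic. Deletion to components of at most $d$ vertices is not when $d\geq4$, because $C_d$ doubles to $C_{2d}$. The family consisting of the chair, the banner and $P_5$ is hard because it allows $C_4$ but not $C_8$.

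For disconnected families, Lemma 4(1) gives a simple sufficient condition. If $\mathcal F$ contains a minor of $tC_4$ for some $t$, then every twist of a repeatable pair $(G,Z)$ is isomorphic to $G_Z^2$. The problem is then single-exponential, whatever the other members of $\mathcal F$ are.

**Proposition 20.** *It is decidable, given $\mathcal F$, whether $\mathcal C$ is twist-closed.*

*Proof.* Let $q=\max_{F\in\mathcal F}(|V(F)|+|E(F)|)$. We claim that $(G,Z)$ is repeatable as soon as $G_Z^q\in\mathcal C$. Given a minor model of $F$ in $G^k_Z$, choose one host edge for each edge of $F$. These edges touch at most $|E(F)|$ copies of $G-Z$. For each branch set, map its vertices in the untouched copies into one fresh copy reserved for that branch set. The branch sets stay connected and disjoint, so $F$ is a minor of $G^q_Z$.

We can thus test whether a thick graph is repeatable with empty core. If one is, $\mathcal C$ is not twist-closed, as in the proof of Lemma 8. Otherwise $\mathcal C$ excludes a known planar graph, so its treewidth has a computable bound [19].

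Both $G_Z^q$ and the twist are MSO transductions of $G$ with parameters $Z,v,A,B$. Hence an MSO sentence expresses that $G$ has a repeatable core and a site whose twist is outside $\mathcal C$. Satisfiability of MSO sentences on graphs of bounded treewidth is decidable [10]. ∎

## 6 Topological Minors

*Proof of Theorem 3.* If $H$ has maximum degree at most three, then containing $H$ as a minor and as a topological minor are equivalent. The statement is then the dichotomy of [2]. So let $H$ have maximum degree $d\geq4$, and let $\mathcal D$ be the class of graphs that contain no subdivision of $H$.

**Algorithms.** If $H=K_{1,d}$, then $\mathcal D$ consists of the graphs of maximum degree below $d$, and Lemma 12 applies.

Let $H$ be $K_{1,d}$ with one edge subdivided. A graph contains a subdivision of $H$ exactly when it has a path $v,a,a'$ with $|N(v)\setminus\{a'\}|\geq d$. So it belongs to $\mathcal D$ exactly when each component is of one of three kinds:

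* a graph of maximum degree below $d$;
* a star;
* a graph on $d+1$ vertices with a universal vertex.

We label each kept vertex with the kind of its component and require adjacent kept vertices to agree. The first kind is checked by counting neighbors. For the other two kinds we also mark a center. Centers must be non-adjacent, and each non-center must have exactly one adjacent center. In a star, non-centers must be non-adjacent.

In the third kind, centers have degree $d$ and all degrees are at most $d$. Each non-center $u$ checks that its number of non-center neighbors equals the number of triangles formed by $u$, a center and another non-center. This forces adjacent non-centers to share their center. All these conditions form a local system, so Lemma 12 applies.

**Lower bounds.** The class $\mathcal D$ is closed under subgraphs and disjoint unions, and it excludes a clique and a biclique. With $Z=\varnothing$ and $K_r$ its largest clique, (L1) and (L2) hold for every $J\in\mathcal D$.

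For (L3) it suffices to find $J\in\mathcal D$ and a quartering with $T_\ell\notin\mathcal D$ for all large $\ell$. Indeed, let $\ell_0$ be largest with $T_{\ell_0}\in\mathcal D$. Quarter $T_{\ell_0}$ by keeping $V_1,V_2,V_3$ from one copy and placing everything else in $V_0$. Its unwindings are the graphs $T_{\ell\ell_0}$, so (L3) holds.

In particular, we are done if identifying two vertices at distance at least four turns some $G'\notin\mathcal D$ into a graph $J\in\mathcal D$. Use the site of Lemma 4(2) and the quartering from the proof of Lemma 15. Every $T_\ell$ with $\ell\geq2$ then contains $G'$. We distinguish three cases.

1. *$H$ has two vertices at distance at least four.* Identifying them gives a graph with fewer vertices than $H$, which is in $\mathcal D$.
2. *$H$ has two vertices of degree at least three.* Replace each edge by a path of length four and identify the original vertices one at a time. We start outside $\mathcal D$ and end at a flower, which is in $\mathcal D$. One of the steps is as required.
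3. *$H$ has only one vertex of degree at least three, and it contains a cycle.* Then $H$ consists of paths and cycles that meet only at its vertex of degree $d$. Obtain $J$ from $K_{1,d}$ by attaching a four-cycle at each leaf. Its only vertex of degree at least four lies on no cycle, so $J\in\mathcal D$.

   Put the star in $V_0$, and put the other three vertices of each four-cycle in $V_1,V_2,V_3$, in order. Then $T_\ell$ consists of $d$ disjoint cycles of length $4\ell$ and $\ell$ centers, each with a neighbor on every cycle. For large $\ell$ it contains a subdivision of $H$ around any one center. Each path of $H$ follows its own long cycle. Each cycle of $H$ follows one long cycle, crosses at its own distant center, and returns along another.

If none of these cases applies, $H$ is a subdivided star of diameter at most three. It is then one of the two graphs for which we gave an algorithm. ∎

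## 7 Conclusions and Open Problems

We have shown that closure under twists decides whether weighted deletion to a minor-closed class is single-exponential in the treewidth. For families with disconnected members, our lower bound uses a constant number of undeletable vertices, and we have not classified the version without them. For topological minors, the case of several forbidden graphs also remains open.

Closure under twists cannot be the criterion for all hereditary classes. Interval graphs have no holes, yet deletion to interval graphs is superexponential under the ETH [21]. It would be interesting to identify the other sources of hardness, and to learn for which twist-closed classes linear algebra is unavoidable, in the sense of Kluk and Nederlof [14].

Finally, one can ask for the same classification for MaxMin problems. In Max Min FVS the remaining forest is harmless, and the lower bound of [15] exploits the private cycles that certify minimality. A criterion for that setting would have to account for these certificates as well.
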